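\documentclass{article}

\usepackage{geometry}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb{T}^N}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diverg}{div}

\title{Time-dependent focusing Mean-Field Games: \\ the sharp exponent for classical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study viscous Mean-Field Games systems on the $N$-dimensional torus, with a Hamiltonian growing like $|p|^\gamma$ and a local coupling growing like $m^\alpha$. For every $\gamma>1$ we prove that classical solutions exist in the whole sub-critical range $\alpha<\gamma'/N$. They also exist for $\alpha=\gamma'/N$ if the leading coefficient of the coupling is below a constant independent of the initial and final data. In these cases every minimiser of the associated non-convex energy is classical, and the a priori bounds do not depend on the time horizon. The exponent is optimal: for every $\gamma>1$ and $\alpha>\gamma'/N$ we construct a smooth focusing system with no classical solution.
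\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q89, 35K55, 35B45, 49N80.}

\section{Introduction}

Mean-Field Games (MFG) systems describe Nash equilibria of a continuum of identical agents \cite{HCM,LL}. A game is called focusing when agents are rewarded for being where the population is dense. This reward competes with the noise that spreads the agents apart, and one would like to know how fast it may grow before smooth equilibria cease to exist. The stationary problem was studied in \cite{C16}. Here we find the critical growth for the time-dependent problem of Cirant and Tonon \cite{CT}.

Let $\T=\Rset^N/\mathbb Z^N$ and $Q=\T\times(0,T)$. The system is
\begin{equation}\label{MFG}
\begin{cases}
-u_t-\Delta u+H(\nabla u)=-f(x,m) & \text{in } Q,\\
m_t-\Delta m-\diverg(\nabla H(\nabla u)\,m)=0 & \text{in } Q,\\
m(\cdot,0)=m_0,\quad u(\cdot,T)=u_T & \text{on } \T,
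\end{cases}
\end{equation}
where $u_T,m_0\in C^2(\T)$ and $m_0>0$ is a probability density. A solution is \emph{classical} if $u,m\in C^{2,1}(Q)$ and $u,\nabla u,m$ are continuous on $\overline Q$. Throughout, $f:\T\times[0,\infty)\to\Rset$ is locally H\"older continuous, and $H\in C^3(\Rset^N)$ is convex and satisfies
\begin{equation}\label{Hass}
C_H^{-1}|p|^\gamma-C_H\le H(p)\le C_H(|p|^\gamma+1)
\end{equation}
for some $\gamma>1$. We write $\gamma'=\gamma/(\gamma-1)$, and $L$ is the Legendre transform of $H$. The couplings considered in \cite{CT} satisfy, for some $\alpha>0$,
\begin{equation}\label{fass}
f\ge0,\qquad |\partial_mf(x,m)|\le c_f(m+1)^{\alpha-1}.
\end{equation}

System \eqref{MFG} is the optimality system of the energy
\[
\Ecal(m,w)=\int_Q mL\Big(-\frac wm\Big)-F(x,m)\,dxdt+\int_\T u_T\,m(T)\,dx,\qquad F(x,m)=\int_0^mf(x,z)\,dz.
\]
Its domain $\Kcal$ consists of the pairs $(m,w)$ of integrable functions such that $m\ge0$, $|w|^{\gamma'}m^{1-\gamma'}\in L^1(Q)$, and $m_t-\Delta m+\diverg w=0$, $m(0)=m_0$ in the sense of distributions. As usual, $w=0$ where $m=0$.

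Let us recall what is known. It is shown in \cite{CT} that, if \eqref{fass} holds with $\alpha<\gamma'/N$, then $\Ecal$ has a minimiser, which yields a weak solution. A classical solution is obtained there if $\gamma'>N+2$, or if $\gamma'>2$ and $(N+2-\gamma')\alpha<\gamma'-2$. Using maximal $L^q$-regularity for the Hamilton-Jacobi equation, Cirant and Goffi \cite{CG} found classical solutions for
\[
\alpha<\frac{\gamma'}N\quad\text{if } \frac{N+2}{N+1}<\gamma\le2,\qquad\qquad
\alpha<\frac{2}{(N+2)(\gamma-1)-2}\quad\text{if }\gamma\ge2 .
\]
They allow $H$ to depend on $x$ and $f$ to change sign. The survey \cite{Go} lists this as the best available result. For $\gamma>2$, maximal regularity has since been extended to $q>(N+2)/\gamma'$ by Cirant \cite{C25}, and to the endpoint by Kong and Zeng \cite{KZ}. Combined with the energy bound on $m$ in $L^{1+\gamma'/N}(Q)$, these results would reach at most $\alpha=\frac{\gamma'}N\cdot\frac{N+\gamma'}{N+2}$, which is less than $\gamma'/N$ when $\gamma>2$.

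Beyond the sub-critical range, Cirant and Ghilli \cite{CGh} treated $H=|p|^2/2$ and $f=\sigma m^\alpha$, $\alpha\ge2/N$, on $\Rset^N$. They proved existence when $(N-2)\alpha<2$ and $\sigma$ is small in terms of the data, and non-existence when $\sigma$ and $T$ are large. The latter result rests on a virial identity, which uses both the quadratic Hamiltonian and the whole space.

Our first theorem covers every $\gamma>1$, the whole sub-critical range, and part of the critical case.

\begin{thm}\label{ex}
There exists $\eps_0>0$, depending only on $N,\gamma,C_H$, such that the following holds. Suppose that, for some $C_f\geq0$,
\begin{equation}\label{fcrit}
|f(x,m)|\le\eps_0\,m^{\gamma'/N}+C_f\qquad\text{for all } x\in\T,\ m\ge0 .
\end{equation}
\begin{enumerate}
\item[(i)] $\Ecal$ attains its minimum on $\Kcal$. Every minimiser has the form $(m,-m\nabla H(\nabla u))$, where $(u,m)$ is a classical solution of \eqref{MFG}.
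\item[(ii)] Every classical solution satisfies $\|\nabla u\|_\infty+\|m\|_\infty\le D$, where $D$ depends only on $N$, $\gamma$, $C_H$, $C_f$, $\|\nabla u_T\|_\infty$ and $\|m_0\|_\infty$. In particular $D$ does not depend on $T$.
\end{enumerate}
Condition \eqref{fcrit} holds whenever \eqref{fass} holds with $\alpha<\gamma'/N$.
\end{thm}

The second theorem shows that the exponent cannot be increased, for any $N$ and $\gamma$.

\begin{thm}\label{nonex}
Let $N\ge1$, $\gamma>1$ and $\alpha>\gamma'/N$. Let $H(p)=\sum_{i=1}^N(1+p_i^2)^{\gamma/2}$ and $u_T\equiv0$. For every $T>0$ and every $m_0$ there exists $f\in C^\infty(\T\times[0,\infty))$, non-decreasing in $m$ and satisfying \eqref{fass}, such that \eqref{MFG} has no classical solution.
\end{thm}

For minimisers, the pure power already shows that \eqref{fcrit} is optimal up to the value of $\eps_0$.

\begin{prop}\label{unbdd}
Let $f=\sigma m^\alpha$ with $\sigma>0$. Then $\inf_\Kcal\Ecal=-\infty$ if $\alpha>\gamma'/N$. The same holds if $\alpha=\gamma'/N$ and $\sigma$ exceeds a constant depending only on $N,\gamma,C_H$.
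\end{prop}

Thus the conclusion of \cite[Theorem 1.1]{CT}, namely the existence of a classical solution minimising $\Ecal$, holds for all couplings in the class \eqref{fass} if and only if $\alpha<\gamma'/N$. We do not determine the best $\eps_0$. Nor do we decide whether non-minimising solutions must exist at $\alpha=\gamma'/N$ for large coefficients, or for the pure power with $\alpha>\gamma'/N$.

The proof of Theorem \ref{ex} does not use maximal regularity for the Hamilton-Jacobi equation. It was remarked in \cite{CT} that the whole sub-critical range would follow from a scale-invariant gradient bound independent of the horizon. For first order equations on $\Rset^N$ such a bound is false \cite{KKS}. We estimate instead the mean kinetic energy of an agent on time windows of decreasing length. Each step loses a fixed factor, which is compensated by the diffusion and the conservation of mass. The basic comparison bends an optimal trajectory so that it starts from a nearby point. This device is taken from \cite{C25}, and belongs to the adjoint method of Evans \cite{Ev}.

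The coupling in Theorem \ref{nonex} is a Hardy potential $\sigma|x|^{-\gamma'}$, switched on only where the density exceeds a threshold. The agents it attracts switch it on closer to the origin, and the process cannot stop. This is a nonlinear counterpart of the complete blow-up found by Baras and Goldstein \cite{BG}.

Section \ref{prelim} collects the control representation of $u$ and estimates for the Fokker-Planck equation. Theorem \ref{ex} is proved in Section \ref{existence}. Theorem \ref{nonex} and Proposition \ref{unbdd} are proved in Section \ref{nonexistence}.

\section{Notations and preliminaries}\label{prelim}

We set $\nu=\gamma'/N$, and denote by $e^{t\Delta}$ the heat semigroup and by $W$ a Brownian motion. Unless stated otherwise, $c,C$ are positive constants depending only on $N,\gamma,C_H$. Convexity and \eqref{Hass} give
\begin{gather}
|\nabla H(p)|\le C(1+|p|)^{\gamma-1},\qquad p\cdot\nabla H(p)-H(p)\ge c|p|^\gamma-C,\label{Hprop}\\
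c|q|^{\gamma'}-C\le L(q)\le C(1+|q|^{\gamma'}),\qquad |L(q+q')-L(q)|\le C|q'|(1+|q|+|q'|)^{\gamma'-1}.\label{Lprop}
\end{gather}

Let $g\in L^\infty(Q)$, and let $u\in W^{2,1}_r(Q)$, $r>N+2$, solve
\begin{equation}\label{HJ}
-u_t-\Delta u+H(\nabla u)=-g,\qquad u(\cdot,T)=u_T .
\end{equation}
By linear theory \cite{LSU}, $u\in W^{2,1}_r(Q)$ for all finite $r$, and classical solutions of \eqref{MFG} are in this class. The drift $b=-\nabla H(\nabla u)$ is bounded and continuous. An \emph{optimal trajectory} is a solution of $dX_s=b(X_s,s)\,ds+\sqrt2\,dW_s$. If $X_0$ has law $m_0$, the law of $X_t$ is the unique solution $m$ of the Fokker-Planck equation in \eqref{MFG}.

Let $dY_s=q_s\,ds+\sqrt2\,dW_s$ and $Y_t=x$, with $q$ bounded and progressively measurable. It\^o's formula, which is valid in $W^{2,1}_r$ \cite[Section 2.10]{Kr}, gives for $t\le t'\le T$
\begin{equation}\label{control}
u(x,t)\le\EE\Big[u(Y_{t'},t')+\int_t^{t'}L(-q_s)-g(Y_s,s)\,ds\Big],
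\end{equation}
with equality for optimal trajectories. If $u$ is classical, it is enough that $q$ has bounded moments of all orders.

\subsection{Regularity of the Fokker-Planck equation}

We use two classical facts.

\begin{prop}\label{classical}
Let $n\ge0$ solve $n_t-\Delta n+\diverg(bn)=0$, where $|b|\le B$ and $B\ge1$.
\begin{enumerate}
\item[(i)] If the equation holds on $\T\times(t_0,t_1)$ and $n(t_0)$ is a probability measure, then
\[
\|n(t)\|_\infty\le C\big(B^N+\min\{\|n(t_0)\|_\infty,(t-t_0)^{-N/2}\}\big).
\]
\item[(ii)] Suppose that the equation holds in $\Omega\times(t_0,t_4)$, with $\Omega\subset\Rset^N$ open and connected. Let $\Omega'\subset\subset\Omega$ and $t_0<t_1<t_2<t_3<t_4$. Then $\sup_{\Omega'}n(\cdot,t_1)\le C'\inf_{\Omega'\times[t_2,t_3]}n$, where $C'$ depends only on $B$, $\Omega$, $\Omega'$ and the differences of the $t_i$.
\end{enumerate}
\end{prop}

\begin{proof}
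For (i), apply the Gaussian upper bound of \cite{Ar} on a time interval of length at most $B^{-2}$, after rescaling to $B=1$. Item (ii) is the Harnack inequality of \cite{AS}.
\end{proof}

The next estimate is a critical, scale-invariant form of the Gagliardo-Nirenberg type bound of \cite{CT}. We prove it by Hedberg's method \cite{He}.

\begin{prop}\label{GN}
Let $n(t)$ be probability densities solving $n_t-\Delta n+\diverg w=0$ on $\T\times(0,\tau)$, with $n(0)\le M$. Then
\[
\int_0^\tau\!\!\int_\T n^{1+\nu}\le C\int_0^\tau\!\!\int_\T|w|^{\gamma'}n^{1-\gamma'}+CM^{(\gamma'-1)/N}\sqrt\tau ,
\]
where $C$ depends only on $N$, $\gamma$ and $\max\{\tau,1\}$.
\end{prop}

\begin{proof}
By Jensen's inequality, mollification in $x$ does not increase the right-hand side. By Fatou's lemma we may therefore assume that $n$ is bounded. Let $\bar p=1+\nu$ and $\bar r=N\bar p/(N+1)>1$. Since $1/\bar r=1/\gamma'+1/(\gamma\bar p)$, for every $\eta>0$ we have
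\begin{equation}\label{young}
|w|^{\bar r}\le\eta\,n^{\bar p}+C_\eta|w|^{\gamma'}n^{1-\gamma'}.
\end{equation}
Let $\mathcal M$ be the Hardy-Littlewood maximal function of $t\mapsto\|w(t)\|_{\bar r}\mathbf 1_{(0,\tau)}(t)$. The norm of $\nabla e^{s\Delta}$ from $L^{\bar r}$ to $L^{\bar p}$ is at most $Cs^{-1/2-1/(2\bar p)}$. Hence Duhamel's formula on $(t-s,t)$ gives
\[
\int_\T n(t)^{\bar p}\le C\|e^{s\Delta}n(t-s)\|_\infty^\nu+Cs^{\nu/2}\mathcal M(t)^{\bar p},\qquad 0<s\le t.
\]
The first term is at most $Cs^{-\gamma'/2}$. For $s=t$ it is at most $C\min\{M^\nu,t^{-\gamma'/2}\}\le CM^{(\gamma'-1)/N}t^{-1/2}$. Taking $s=\min\{t,\mathcal M(t)^{-2\bar r/\gamma'}\}$, we get
\[
\int_\T n(t)^{\bar p}\le C\mathcal M(t)^{\bar r}+CM^{(\gamma'-1)/N}t^{-1/2}.
\]
To conclude, integrate in $t$, and use the maximal theorem and then \eqref{young} with $\eta$ small.
\end{proof}

In particular $m\in L^{1+\nu}(Q)$ for all $(m,w)\in\Kcal$, so that $\Ecal$ is finite on $\Kcal$ under \eqref{fcrit}.

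\section{Existence of solutions}\label{existence}

\subsection{The a priori estimate}

\begin{prop}\label{apriori}
There exists $\eps_0>0$, depending only on $N,\gamma,C_H$, with the following property. Let $g\in L^\infty(Q)$, let $u\in W^{2,1}_r(Q)$, $r>N+2$, solve \eqref{HJ}, and let $m$ be the law of the optimal trajectory starting from $m_0$. If $|g|\le\eps m^\nu+C_0$ with $\eps\le\eps_0$, then
\[
\|\nabla u\|_\infty+\|m\|_\infty\le D,
\]
where $D$ depends only on $N,\gamma,C_H,C_0,\|\nabla u_T\|_\infty,\|m_0\|_\infty$.
\end{prop}

\begin{proof}
We write $D$ for any constant with this dependence. Set
\[
\Lambda=\|\nabla u\|_\infty,\qquad\ell=\Lambda^{1-\gamma},\qquad\text{so that}\qquad \ell^{1-\gamma'}=\ell\Lambda^\gamma=\Lambda .
\]
By Proposition \ref{classical}(i) it suffices to bound $\Lambda$. We may thus assume $\eps\le1\le\Lambda$, $C_0\le\Lambda^\gamma$ and $m_0\le\ell^{-N}$. Then
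\begin{equation}\label{crude}
|b|\le C/\ell,\qquad m\le C\ell^{-N},\qquad|g|\le C\eps\Lambda^\gamma+C_0\le C\Lambda^\gamma .
\end{equation}
Given $t\in[0,T]$ and $0<\tau\le1$, write $t'=\min\{t+\tau,T\}$. With $X$ the optimal trajectory starting from $(x,t)$, define
\[
k(\tau)=1+\|\nabla u_T\|_\infty^\gamma+\frac1\tau\sup_{x,t}\EE\int_t^{t'}|b(X_s,s)|^{\gamma'}ds .
\]
Note that $\tau k(\tau)$ is non-decreasing.

\medskip
{\bf 1.} \emph{The reward.} Let $Y$ be either $X$ or $x+\sqrt2(W_s-W_t)$, and let $\xi_s$ be a deterministic continuous curve. We claim that
\begin{equation}\label{Phi}
\EE\int_t^{t'}|g|(Y_s+\xi_s,s)\,ds\le\Phi(\tau):=C\eps\big(\tau k(\tau)+\Lambda\sqrt\tau\big)+C_0\tau .
\end{equation}
We only have to estimate the contribution of $\eps m^\nu$. By \eqref{crude}, the times $s\le t+\ell^2$ contribute at most $C\eps\Lambda^\gamma\min\{\tau,\ell^2\}\le C\eps\Lambda\sqrt\tau$. For later times, let $n(s)$ be the law of $Y_s$, and use
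\[
m^\nu\,n(\cdot-\xi_s)\le m^{1+\nu}+n(\cdot-\xi_s)^{1+\nu}.
\]
At time $t+\ell^2$ both $m$ and $n$ are at most $C\ell^{-N}$, by Proposition \ref{classical}(i). By the Markov property, the kinetic energy of each of them on $(t,t')$ is at most $\tau k(\tau)$. Proposition \ref{GN} now gives \eqref{Phi}.

\medskip
{\bf 2.} \emph{The oscillation of $u$.} For all $x,t$, all $e\in\Rset^N$ and all $\tau\le1$,
\begin{equation}\label{osc}
|u(x+e,t)-u(x,t)|\le C|e|\,k(\tau)^{1/\gamma}+C|e|^{\gamma'}\tau^{1-\gamma'}+2\Phi(\tau).
\end{equation}
Suppose first that $t+\tau\le T$. Apply \eqref{control} to $Y_s=X_s+\frac{t'-s}\tau e$, which starts at $x+e$ and ends at $X_{t'}$, and subtract the equality for $X$. By \eqref{Lprop} and \eqref{Phi},
\[
u(x+e,t)-u(x,t)\le C\frac{|e|}\tau\,\EE\int_t^{t'}\Big(1+|b(X_s,s)|+\frac{|e|}\tau\Big)^{\gamma'-1}ds+2\Phi(\tau),
\]
and H\"older's inequality gives the stated bound. If $t+\tau>T$, take $Y=X+e$, which gives the bound $\|\nabla u_T\|_\infty|e|+2\Phi(\tau)$. Exchanging the two points yields \eqref{osc}.

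\medskip
{\bf 3.} \emph{The kinetic energy.} Consider a window $(t,t')$ with parameter $\tau'\le1$, and set
\[
I=\EE\int_t^{t'}|b(X_s,s)|^{\gamma'}ds,\qquad e=\int_t^{t'}b(X_s,s)\,ds .
\]
By H\"older's inequality, $\EE|e|^{\gamma'}\le(\tau')^{\gamma'-1}I$. Comparing $X$ with the control $q=0$ in \eqref{control}, we get
\begin{equation}\label{kin}
cI\le\EE\big[u(X_{t'}-e,t')-u(X_{t'},t')\big]+C\tau'+2\Phi(\tau').
\end{equation}

Take first $\tau'=1$. By periodicity, \eqref{osc} with $\tau=1$ bounds the oscillation of $u(\cdot,t')$ by $Ck(1)^{1/\gamma}+2\Phi(1)$. Hence $k(1)\le D+Ck(1)^{1/\gamma}+C\eps(k(1)+\Lambda)$. For small $\eps$ this gives
\begin{equation}\label{k1}
k(1)\le D+C\eps\Lambda .
\end{equation}

Next take $\tau'=\tau/R$ with $R>1$, and insert \eqref{osc} in \eqref{kin}:
\[
cI\le C\big(\tau'k(\tau)\big)^{1/\gamma}I^{1/\gamma'}+CR^{1-\gamma'}I+C\tau'+4\Phi(\tau).
\]
For large $R$ the second term is absorbed by the left-hand side. Young's inequality then gives
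\[
k(\tau/R)\le C_1k(\tau)+C_1R\,\Phi(\tau)/\tau,
\]
where $C_1$ depends only on $N,\gamma,C_H$, and \emph{not on $R$}. Fix such an $R$ with $R^{1/4}\ge4C_1$. If $\eps$ is small in terms of $R$, the definition of $\Phi$ yields
\[
k(\tau/R)\le\tfrac12R^{1/4}k(\tau)+C\eps\Lambda\tau^{-1/2}+D .
\]
By \eqref{k1} and induction, $k(\tau)\le D\tau^{-1/4}+C\eps\Lambda\tau^{-1/2}$ for $\tau=R^{-j}$, with $C,D$ independent of $j$. Since $\tau k(\tau)$ is monotone, this extends to all $\tau\le1$. At $\tau=\ell^2$ we obtain
\begin{equation}\label{kell}
k(\ell^2)^{1/\gamma}\le D\Lambda^{1/2}+C\eps^{1/\gamma}\Lambda .
\end{equation}

\medskip
{\bf 4.} \emph{Conclusion.} By \eqref{crude}, $k(\ell^2)\le D+C\Lambda^\gamma$, and so $\Phi(\ell^2)/\ell\le C\eps\Lambda+D$. Let $0<\eta<1$. Integrate \eqref{osc}, with $\tau=\ell^2$, against the modulus of the gradient of the Gaussian kernel at time $\eta^2\ell^2$. Using \eqref{kell}, we get
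\[
\|\nabla e^{\eta^2\ell^2\Delta}u(t)\|_\infty\le D\Lambda^{1/2}+C\eps^{1/\gamma}\Lambda+C\eta^{\gamma'-1}\Lambda+\frac{C\eps\Lambda+D}\eta\qquad\text{for all }t.
\]
Now write Duhamel's formula for \eqref{HJ} between $t$ and $\min\{t+\eta^2\ell^2,T\}$. Since $|H(\nabla u)+g|\le C\Lambda^\gamma$, the integral term contributes at most $C\eta\ell\Lambda^\gamma=C\eta\Lambda$ to $|\nabla u(t)|$. Therefore
\[
\Lambda\le C\Big(\eta+\eta^{\gamma'-1}+\eps^{1/\gamma}+\frac\eps\eta\Big)\Lambda+\frac D\eta\Lambda^{1/2}.
\]
Choose $\eta$ and then $\eps_0$ so that the coefficient of $\Lambda$ on the right is at most $1/2$. Then $\Lambda\le D$.
\end{proof}

\subsection{Minimisers of the energy}

\begin{lem}\label{var}
Let $\hat f(x,t,m)$ be measurable in $(x,t)$ and continuous in $m$, with $\sup|\hat f|/(1+m^\nu)<\infty$. Let $\hat\Ecal$ be the corresponding energy.
\begin{enumerate}
\item[(i)] If $\hat f$ is bounded, then $\hat\Ecal$ has a minimiser in $\Kcal$.
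\item[(ii)] Let $(m,w)$ minimise $\hat\Ecal$, and suppose that $g=\hat f(x,t,m(x,t))$ is bounded. Then \eqref{HJ} has a solution $u\in W^{2,1}_r(Q)$, $r>N+2$, and $w=-m\nabla H(\nabla u)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Along a minimising sequence $(m_j,w_j)$ the kinetic energy is bounded. By Proposition \ref{GN} and \eqref{young}, $w_j$ is bounded in $L^{\bar r}(Q)$, so a subsequence converges weakly. By Duhamel's formula, $m_j-e^{t\Delta}m_0$ is the convolution of $w_j$ with an integrable kernel. Hence $m_j$ converges strongly in $L^{\bar r}(Q)$.

The kinetic term is convex and lower semicontinuous, and the potential term is Lipschitz continuous in $L^1(Q)$. The final term equals $\int_\T u_Tm_0+\int_Q(m_j\Delta u_T+w_j\cdot\nabla u_T)$, so it passes to the limit. Thus the limit is a minimiser.

(ii) Consider the set of $\lambda\in[0,1]$ for which \eqref{HJ} with data $(\lambda g,\lambda u_T)$ is solvable in $W^{2,1}_r(Q)$. It contains $0$, and it is open by the implicit function theorem. It is closed by Proposition \ref{apriori}, with $C_0=\|g\|_\infty$, and linear estimates. So $u$ exists.

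Let $(m',w')\in\Kcal$, and compare $(m,w)$ with $(1-\lambda)(m,w)+\lambda(m',w')$ as $\lambda\downarrow0$. We use the convexity of the kinetic term, and dominated convergence in the potential term, recalling that $m,m'\in L^{1+\nu}(Q)$. It follows that $(m,w)$ minimises
\[
J(m',w')=\int_Qm'L\Big(-\frac{w'}{m'}\Big)-gm'\,dxdt+\int_\T u_T\,m'(T)\,dx .
\]
Since $u\in W^{2,1}_r(Q)$ for all finite $r$, it can be used as a test function in the equation for $m'$. This gives
\[
J(m',w')=\int_\T u(0)\,m_0\,dx+\int_Qm'L\Big(-\frac{w'}{m'}\Big)+m'H(\nabla u)+w'\cdot\nabla u\,dxdt .
\]
The last integrand is non-negative, and it vanishes exactly when $w'=-m'\nabla H(\nabla u)$. The law of the optimal trajectory provides such a pair. Hence the minimiser $(m,w)$ satisfies this relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Item (ii) is Proposition \ref{apriori} with $g=f(x,m)$. We prove (i).

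Let $\Ecal_j$ be the energy of the truncated coupling $f_j=\max\{-j,\min\{f,j\}\}$. By dominated convergence, $\Ecal_j\to\Ecal$ pointwise on $\Kcal$. Let $(m_j,w_j)$ minimise $\Ecal_j$. By Lemma \ref{var} and Proposition \ref{apriori}, $m_j$ and $w_j/m_j$ are bounded uniformly in $j$. For large $j$ the truncation is therefore inactive, and for every $(m',w')\in\Kcal$
\[
\Ecal(m_j,w_j)=\Ecal_j(m_j,w_j)\le\Ecal_j(m',w')\longrightarrow\Ecal(m',w').
\]
By the compactness argument in Lemma \ref{var}(i), a subsequence converges to a minimiser of $\Ecal$.

Now let $(\bar m,\bar w)$ be any minimiser. As in \cite{CT}, we single it out by a convex penalisation. Put $\psi(z)=\sqrt{1+z^2}-1$, and let $(m_j,w_j)$ now minimise $\Ecal_j+\int_Q\psi(m-\bar m)$. Up to a constant, this is the energy of the bounded coupling $f_j-\psi'(m-\bar m(x,t))$, which satisfies \eqref{fcrit} with $C_f+1$ in place of $C_f$. So again $m_j$ is uniformly bounded, and $\Ecal_j(m_j,w_j)=\Ecal(m_j,w_j)\ge\Ecal(\bar m,\bar w)$ for large $j$. Consequently
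\[
\int_Q\psi(m_j-\bar m)\le\Ecal_j(\bar m,\bar w)-\Ecal(\bar m,\bar w)\longrightarrow0,
\]
and $\bar m$ is bounded.

Lemma \ref{var}(ii) now gives $u$ such that $(u,\bar m)$ solves \eqref{MFG} and $\bar w=-\bar m\nabla H(\nabla u)$. The drift is bounded, so $\bar m$ is H\"older continuous on $\overline Q$. Interior Schauder estimates, applied first to $u$ and then to $\bar m$, show that the solution is classical \cite{LSU}.
\end{proof}

\section{A non-existence example}\label{nonexistence}

We turn to Theorem \ref{nonex}. Adding a constant to $H$ changes $u$ only by a linear function of time, so we take
\[
H(p)=\sum_{i=1}^Nh(p_i),\qquad h(z)=(1+z^2)^{\gamma/2}-1 .
\]
Let $|x|$ be the distance from the origin on the torus, $R_N=3\sqrt N$, and $\delta=N-\gamma'/\alpha\in(0,N)$. Fix a smooth non-decreasing function $\zeta$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Define
\begin{equation}\label{fdef}
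f(x,m)=\frac{\sigma}{|x|^{\gamma'}}\,\big(1-\zeta(|x|/r_1)\big)\,\zeta\big(A|x|^{N-\delta}m\big),
\end{equation}
where $\sigma\ge1$, $r_1<1/2$ and, last of all, $A$ will be chosen below.

This function is smooth, because it vanishes near $x=0$ for bounded $m$. Where $\partial_mf\ne0$ we have $m\ge1/(2A)$, $|x|^{-\gamma'}\le(2Am)^\alpha$ and $0\le\partial_mf\le C\sigma|x|^{-\gamma'}/m$. Hence \eqref{fass} holds.

Suppose that $(u,m)$ is a classical solution. We use the remaining time $s=T-t$, and set $v(x,s)=-u(x,T-s)$ and $g(x,s)=f(x,m(x,T-s))$. Then
\begin{equation}\label{veq}
v_s-\Delta v=H(\nabla v)+g,\qquad v(\cdot,0)=0,\qquad 0\le g\le\sigma|x|^{-\gamma'},\qquad v\ge0 .
\end{equation}
We write $X(s)$ for the position at time $T-s$ of the optimal trajectory with initial law $m_0$. It is run with $s$ decreasing, and its drift is $b=\nabla H(\nabla v)$.

\emph{Working at scale $r\le1$} means replacing $v$, $g$, $X$, $h$ by
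\[
r^{\gamma'-2}v(rx,r^2s),\qquad r^{\gamma'}g(rx,r^2s),\qquad X(r^2s)/r,\qquad (r^{2\gamma'-2}+z^2)^{\gamma/2}-r^{\gamma'} .
\]
The torus then has period $1/r$. This change preserves \eqref{veq} and the formula for $b$, and \eqref{Hass} holds with a constant independent of $r$. In the proof of Theorem \ref{nonex}, constants may depend on $N,\gamma,\alpha$. They never depend on $A$, on the scale, or on the solution.

\subsection{Estimates for a single agent}

The first two lemmas hold at every scale. The first is a local gradient bound, proved in the spirit of the weak Bernstein method \cite{Ba}.

\begin{lem}\label{lip}
Let $0<d\le1$ and $G\ge d^{2-\gamma'}$. If $v\le G$ and $g\le G/d^2$ in $B_d(y)\times[0,s_0]$, then $|\nabla v(y,s_0)|\le CG/d$.
\end{lem}

\begin{proof}
By translating and rescaling we may assume $y=0$, $d=1$ and $G\ge1$. Let $(x_1,s_1)$ maximise $(1-|x|)^{\gamma'}|\nabla v|$ on $\overline B_1\times[0,s_0]$. Rescale around $x_1$ by the factor $d_1=(1-|x_1|)/2$, and replace $G$ by $\max\{1,d_1^{\gamma'-2}G\}$. The ratio of the new gradient at the centre to the new $G$ is at least $d_1^{\gamma'}|\nabla v(x_1,s_1)|/G$. So it suffices to prove $\Lambda\le CG$ under the assumptions
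\[
\Lambda:=|\nabla v(0,s_0)|\ge G\ge1,\qquad 0\le v,g\le G\ \text{ and }\ |\nabla v|\le2^{\gamma'}\Lambda\ \text{ in }B_1\times[0,s_0].
\]

Let $\ell=\Lambda^{1-\gamma}$, and extend $v$ by zero for $s<0$. Since $|v_s-\Delta v|\le C\Lambda/\ell$, interior estimates for the heat equation give $|\nabla v(x,s_0)-\nabla v(0,s_0)|\le C\Lambda(|x|/\ell)^{1/2}$ for $|x|\le\ell/2$. Thus there is $e$, with $|e|=c\ell\le\ell/2$, such that
\[
v(e,s_0)-v(0,s_0)\ge\Lambda|e|/2=4\lambda G,\qquad\text{where }\lambda:=\frac{\Lambda|e|}{8G}.
\]
On $B_{1/2}\times(\max\{0,s_0-\ell\},s_0]$ consider
\[
z=(1+\lambda)\,v(x+\xi(s),s)-v(x,s)-\lambda\phi(x),\qquad\xi(s)=\Big(1-\frac{s_0-s}\ell\Big)e,\quad\phi=2^{\gamma'+5}G|x|^2 .
\]
On the parabolic boundary, $z\le\lambda G$. Consider a point where $\nabla z=0$ and $\Delta z\le0$, and put $p=\nabla v(x+\xi,s)$. There
\[
z_s\le\lambda\Delta\phi+(1+\lambda)H(p)-H\big((1+\lambda)p-\lambda\nabla\phi\big)+(1+\lambda)(|p|+G).
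\]
By convexity, the two Hamiltonian terms add up to at most
\[
-\lambda\big(p\cdot\nabla H(p)-H(p)\big)+\lambda\nabla H(p)\cdot\nabla\phi .
\]
Hence \eqref{Hprop} and Young's inequality give $z_s\le C\lambda(G^\gamma+\lambda^{-\gamma'})+G$. By the maximum principle,
\[
4\lambda G\le z(0,s_0)\le\lambda G+\ell\big(C\lambda(G^\gamma+\lambda^{-\gamma'})+G\big).
\]
Divide by $\lambda G$, and use $\ell/\lambda=CG/\Lambda$ and $\ell^{1-\gamma'}=\Lambda$. We obtain
\[
3\le C\big[(G/\Lambda)^{\gamma-1}+(G/\Lambda)^{\gamma'-1}+G/\Lambda\big],
\]
so $\Lambda\le CG$.
\end{proof}

The second lemma bounds the cost of reaching a small ball and staying there.

\begin{lem}\label{dev}
There exist $c_1,C_1>0$, depending only on $N,\gamma$, such that for $|x|\le R_N$, $|y|\le1$, $\rho,\tau\in(0,1]$ and $0\le s'\le s''$,
\begin{multline*}
v(x,s''+\tau)\ge c_1\inf_{B_\rho(y)}v(\cdot,s')+(s''-s')\Big(c_1\inf_{B_\rho(y)\times[s',s'']}g-C_1\rho^{-\gamma'}\Big)\\
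-C_1\tau^{1-\gamma'}-C_1\int_0^1(\rho^2+t)^{-\gamma'/2}dt .
\end{multline*}
\end{lem}

\begin{proof}
Let $t$ be the time elapsed from the start. Let $y(t)$ move at constant speed from $x$ to $y$ during $[0,\tau]$, and then rest. Put $\varrho(t)^2=\rho^2+(\tau-t)_+$, and let
\[
d\xi=-\varrho^{-2}\xi\,dt+\sqrt2\,dW,\qquad \xi(0)=0 .
\]
Each coordinate of $\xi$ is a centred Gaussian. Its variance $\Sigma$ solves $\Sigma'=2-2\Sigma/\varrho^2$, so $\Sigma\le2\varrho^2$ by comparison. Hence the control $q$ of $Y=y(t)+\xi$ satisfies $\EE L(-q)\le C(|\dot y|^{\gamma'}+\varrho^{-\gamma'})$, and $\PP(Y\in B_\rho(y))\ge c_1$ for $t\ge\tau$. Now apply \eqref{control}, recalling that $v,g\ge0$.
\end{proof}

From now on we fix
\begin{equation}\label{sigma}
\sigma=3^{\gamma'}(C_1+1)/c_1 .
\end{equation}
The third lemma says that agents do not run away from the origin, however large $v$ is. Only here do we use the special form of $H$. The proof combines Alexandrov's reflection with a concave barrier as in \cite{IL}.

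\begin{lem}\label{tight}
There exist $r_0,C_2>0$, depending only on $N,\gamma$, such that the following holds in the original variables. Let $r\le r_0$ and $s\le s'$. Suppose that either $s'\le r^2$, or $g=0$ for $|x|\ge r$. Then an optimal trajectory starting at remaining time $s'$ from a point with $|x|\le2r$ satisfies $|X(s)|\le R_Nr$ with probability at least $e^{-C_2(s'-s)/r^2}$.
\end{lem}

\begin{proof}
We work at scale $r$, so that the period $P=1/r$ is large. For $a\in[1,P/2-1]$ and $y\in[0,P/2]$, let
\[
v^\pm=v(a\pm y,x',s),\qquad z=v^+-v^- .
\]
Then $z=0$ for $y=0$, for $y=P/2$ and for $s=0$. Moreover $g(a+y,x',s)\le\sigma$. At an interior maximum of $z$ in $(y,x')$, the gradients of $v$ at the two points differ only in the sign of the first component, so the two values of $H$ agree. By the maximum principle, $z\le\sigma s$. If $g=0$ for $|x|\ge1$, the same argument gives $z\le0$, and so $\partial_1v\le0$ for $2\le x_1\le3$.

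In the general case we restrict to $s\le1$ and $0\le y\le1$. Take $\phi\in C^1([1,P/2-1])$ with $\phi\ge0$, $\phi=\sigma$ at both end points, $\phi=0$ on $[2,3]$, and $\phi'\le C\sigma/P$. We claim that
\[
z\le\sigma(4y-2y^2)+\phi(a).
\]
Since $z\le\sigma$, a positive maximum of the difference would be interior in $a$ and $y$, with $s>0$. At such a point
\[
\partial_1v^\pm=\tfrac12\big(4\sigma(1-y)\pm\phi'(a)\big),\qquad\nabla_{x'}v^+=\nabla_{x'}v^-,\qquad\Delta v^+-\Delta v^-\le-4\sigma .
\]
The difference of the Hamiltonians is $h(\partial_1v^+)-h(\partial_1v^-)$. It is non-positive if $\phi'(a)\le0$, because $h$ is increasing in the modulus of its argument. Otherwise it is at most $\sigma$, if $P$ is large. So $0\le z_s\le-4\sigma+\sigma+\sigma$, which is impossible. This proves the claim. Letting $y\to0$, we find $\partial_1v\le2\sigma$ for $2\le x_1\le3$.

By symmetry, in both cases $b_i\operatorname{sign}x_i\le B$ whenever $2\le|x_i|\le3$, where $B$ depends only on $N,\gamma$. Let $\psi\in C^2(\Rset)$ be even, equal to $1$ on $[0,2]$, non-increasing and positive on $[0,3)$, and equal to $(3-y)_+^3$ near $y=3$ and beyond. Then $\psi''+B\psi'\ge-C\psi$ on $[0,\infty)$. Hence $\Psi(x)=\prod_i\psi(x_i)$ satisfies $\Delta\Psi+b\cdot\nabla\Psi\ge-C_2\Psi$. It\^o's formula gives $\EE\Psi(X(s))\ge e^{-C_2(s'-s)}$, and $\Psi\le\mathbf 1_{\{|x|\le R_N\}}$.
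\end{proof}

\subsection{Concentration at all scales}

\begin{proof}[Proof of Theorem \ref{nonex}]
Decrease $r_0$ so that $r_0^2<T$ and $r_0<1/(10R_N)$. Set $r_1=r_0/R_N$, $c_2=e^{-C_2}$ and $\beta=\min\{\delta,1\}/2$, and let
\[
\omega(\rho)=\rho^{2-\gamma'}+\rho^{-\beta}\quad\text{for }0<\rho\le1,\qquad\omega(\rho)=3\quad\text{for }\rho>1 .
\]
The integral in Lemma \ref{dev} is at most $C\omega(\rho)$. We shall choose constants $M\ge\sigma$, $K\ge2$, $\theta\le(R_NK)^{-1}$, $\rho$ and $A$, in this order. In Steps 1--3, $c$ and $C$ do not depend on any of them.

\medskip
{\bf 1.} \emph{Choice of the scale.} Let $\kappa=(R_NK)^{-2}$, and for $0<r\le r_0$ set
\[
\mu(r)=\PP\big(|X(\kappa r^2)|\le r\big).
\]
Since $g=0$ for $|x|\ge r_1$, Lemma \ref{tight} gives
\[
\mu(r_0)\ge c_0:=e^{-C_2T/r_1^2}\int_{|x|\le r_1}m_0\,dx>0 .
\]
As $m$ is bounded and $\delta<N$, the function $\mu(r)r^{-\delta}$ tends to $0$ as $r\to0$. So it attains its maximum at some $r\in(0,r_0]$, and
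\begin{equation}\label{mustar}
\mu_*:=\mu(r)\ge c_0r^\delta .
\end{equation}
From now on we work at this scale $r$. Thus $\PP(|X(\kappa d^2)|\le d)\le d^\delta\mu_*$ for $d\le1$, with equality for $d=1$.

Consider the paraboloid $\mathcal C=\{|x|\le K\sqrt s\}$, and let $\lambda\le\theta$. Suppose that $X$ meets $\mathcal C$ at some $s\in[\lambda^2/4,\lambda^2]$. Apply Lemma \ref{tight}, with radius $K\lambda/2$, at the first such moment. With conditional probability at least $c_2$ we then have $|X(\lambda^2/4)|\le d:=R_NK\lambda/2$. Since $\lambda^2/4=\kappa d^2$, this last event has probability at most $d^\delta\mu_*$. Summing over dyadic intervals, we get
\begin{equation}\label{hit}
\PP\big(X\text{ meets }\mathcal C\text{ at some }s\in(0,\lambda^2]\big)\le C(K\lambda)^\delta\mu_*\qquad\text{for }\lambda\le\theta .
\end{equation}
Lemma \ref{tight} also gives $\PP(|X(s)|\le R_N)\ge c_2\mu_*$ for $s\le\kappa$. Hence, if $K\theta$ is small,
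\begin{equation}\label{mass}
\PP\big(K\sqrt s<|X(s)|\le R_N\big)\ge c_2\mu_*/2\qquad\text{for }0<s\le\theta^2 .
\end{equation}

\medskip
{\bf 2.} \emph{A large value of $v$ is available to all nearby agents.} Define
\[
\Theta=\sup\big\{(\theta^2-s)^{\gamma'-1}\big(v(x,s)-M\omega(|x|)\big):\ 0<|x|\le1,\ 0\le s\le\theta^2\big\}\ge0 .
\]
For $|x|\ge1$ we have $g\le\sigma\le M$. So, by the maximum principle in $\{|x|>1\}$,
\begin{equation}\label{vbound}
v(x,s)\le M\omega(|x|)+\Theta(\theta^2-s)^{1-\gamma'}\qquad\text{for all }x\ne0,\ s<\theta^2 .
\end{equation}
Our aim is to bound $\Theta$, so suppose that $\Theta>0$. The supremum is then attained at some $(y,\bar s)$. Put
\[
\tau=\frac{\theta^2-\bar s}2,\qquad s_*=\bar s+\tau\ge\frac{\theta^2}2,\qquad G=v(y,\bar s)=M\omega(|y|)+\Theta(2\tau)^{1-\gamma'} .
\]
In $B_{|y|/2}(y)\times[0,\bar s]$ we have $v\le CG$ by \eqref{vbound}. There also $g\le CG/|y|^2$, because $G\ge\sigma|y|^{2-\gamma'}$. Lemma \ref{lip} gives $|\nabla v(\cdot,\bar s)|\le CG/|y|$ in $B_{|y|/4}(y)$, so $v(\cdot,\bar s)\ge G/2$ in $B_{c|y|}(y)$. By Lemma \ref{dev} with $s'=s''=\bar s$,
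\[
v(x,s_*)\ge c_1G/2-C\tau^{1-\gamma'}-C\omega(|y|)\qquad\text{for }|x|\le R_N .
\]
We fix $M$ so that $c_1M/2$ exceeds the last constant $C$. Then
\begin{equation}\label{lower}
v(x,s_*)\ge(c\,\Theta-C)\,\tau^{1-\gamma'}\qquad\text{for }|x|\le R_N .
\end{equation}

\medskip
{\bf 3.} \emph{Too few agents enter $\mathcal C$ to collect it.} Let $\mathsf d(x)$ be smooth away from the origin, equal to $|x|$ for $|x|\le1$, constant for $|x|\ge2$, and such that $1\le\mathsf d\le\min\{|x|,2\}$ for $|x|\ge1$. Set
\[
\bar v=MK^2s\,\mathsf d^{-\gamma'} .
\]
Outside $\mathcal C$ and for $s\le\theta^2$ we have $K^2s\le\mathsf d^2$. Therefore
\[
|\Delta\bar v|+H(\nabla\bar v)+g\le CM^\gamma\mathsf d^{-\gamma'},\qquad\text{while}\qquad\bar v_s=MK^2\mathsf d^{-\gamma'} .
\]
We fix $K$ so large that $\bar v_s-\Delta\bar v\ge H(\nabla\bar v)+g$ there. By convexity,
\[
\nabla H(\nabla v)\cdot\nabla(v-\bar v)\ge H(\nabla v)-H(\nabla\bar v).
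\]
It\^o's formula thus shows that $(v-\bar v)(X(s),s)$ is a submartingale as $s$ decreases, as long as $X$ stays outside $\mathcal C$.

Let $\mathcal A$ be the event $\{K\sqrt{s_*}<|X(s_*)|\le R_N\}$. Let $S$ be the largest $s\in(0,s_*]$ at which $X$ meets $\mathcal C$, with $S=0$ if there is none. On $\partial\mathcal C$ we have $\bar v=M|x|^{2-\gamma'}$. Moreover $v-\bar v\le v$, and $v\to0$ uniformly as $s\to0$. By optional stopping, \eqref{vbound} and \eqref{hit}, and since $\beta<\delta$,
\begin{align*}
\EE\big[(v-\bar v)(X(s_*),s_*)\,\mathbf 1_{\mathcal A}\big]
&\le\EE\big[\big(M(K\sqrt S)^{-\beta}+\Theta\tau^{1-\gamma'}\big)\mathbf 1_{\{S>0\}}\big]\\
&\le C\mu_*\big(M+(K\theta)^\delta\,\Theta\,\tau^{1-\gamma'}\big).
\end{align*}
On $\mathcal A$ we have $\bar v(X(s_*),s_*)\le M(K\sqrt{s_*})^{2-\gamma'}$, which is bounded in terms of $M,K,\theta$. Using \eqref{mass}, \eqref{lower} and $\tau\le1$, we conclude that
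\[
c\,\Theta\le C(K\theta)^\delta\,\Theta+C(M,K,\theta).
\]
We fix $\theta$ so small that the first term on the right is absorbed. Then $\Theta$ is bounded. From now on $c$ and $C$ may depend on $M,K,\theta$, and \eqref{vbound} gives
\begin{equation}\label{final}
v(x,s)\le C\omega(|x|)\qquad\text{for }s\le\tfrac34\theta^2 .
\end{equation}

\medskip
{\bf 4.} \emph{The potential is switched on.} Let $0<\rho\le K\theta/8$. By \eqref{final} and Lemma \ref{lip}, the drift is bounded by a constant $C(\rho)$ in $\{\rho/2\le|x|\le2R_N\}\times[0,\frac34\theta^2]$. By \eqref{mass}, the density of $X(\theta^2/2)$ is at least $c\mu_*$ at some point $x_*$ with $K\theta/2\le|x_*|\le R_N$. Put $y=2\rho\,x_*/|x_*|$, and apply Proposition \ref{classical}(ii) in the component of $\{\rho/2<|x|<2R_N\}$ that contains $x_*$. It shows that the density of $X(s)$ is at least $c(\rho)\mu_*$ on
\[
Z=B_\rho(y)\times[\theta^2/8,\theta^2/4].
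\]

In the original variables, on this set, $\rho r\le|x|\le3\rho r\le r_1/2$. By \eqref{mustar} we also have $m\ge c(\rho)c_0r^{\delta-N}$ there. Hence $A|x|^{N-\delta}m\ge1$, provided that
\begin{equation}\label{A}
A\ge\frac{\rho^{\delta-N}}{c(\rho)\,c_0}.
\end{equation}
In that case \eqref{fdef} gives, at scale $r$, $g\ge\sigma(3\rho)^{-\gamma'}$ on $Z$. Take $|x|=1$, and apply Lemma \ref{dev} with $s'=\theta^2/8$ and $s''=\tau=\theta^2/4$. By \eqref{sigma} and \eqref{final},
\[
C\ge v(x,\theta^2/2)\ge\frac{\theta^2}8\rho^{-\gamma'}-C-C\omega(\rho),
\]
where $C$ does not depend on $\rho$. Since $\omega(\rho)=o(\rho^{-\gamma'})$ as $\rho\to0$, we can fix $\rho$ so that this inequality fails. Finally we fix $A$ by \eqref{A}. None of these choices depends on the solution. So, for this $A$, no classical solution exists.
\end{proof}

\subsection{Unboundedness of the energy}

\begin{proof}[Proof of Proposition \ref{unbdd}]
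Here $H$ and $u_T$ are again arbitrary. Let $Y_0\in[-1/2,1/2)^N$ have law $m_0$, and let $0<\rho<1/2$. Set
\[
Y_t=(1-2t/T)_+Y_0+\xi_t,\qquad d\xi=-\rho^{-2}\xi\,dt+\sqrt2\,dW,\quad\xi_0=0 ,
\]
and let $q_t$ be the drift of $Y$. Let $m(t)$ be the law of $Y_t$ on $\T$, which is bounded on $Q$, and let $w(x,t)=m(x,t)\,\EE[q_t\mid Y_t=x]$.

Each coordinate of $\xi_t$ has variance at most $\rho^2$. By Jensen's inequality, $(m,w)\in\Kcal$ and
\[
\int_QmL(-w/m)\le C(T)+CT\rho^{-\gamma'} .
\]
For $t\ge T/2$ the mass of $m(t)$ in $B_\rho$ is at least $c$. By H\"older's inequality, $\int_Qm^{1+\alpha}\ge c'T\rho^{-N\alpha}$, with $c'=c'(N,\alpha)$. Therefore
\[
\Ecal(m,w)\le C(T)+\|u_T\|_\infty+T\Big(C\rho^{-\gamma'}-\frac{c'\sigma}{1+\alpha}\rho^{-N\alpha}\Big),
\]
and both statements follow as $\rho\to0$.
\end{proof}

\end{document}
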